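\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{mathtools,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\setlist[enumerate]{label={\upshape(\arabic*)},noitemsep,topsep=3pt,leftmargin=*}
\setlist[itemize]{noitemsep,topsep=3pt,leftmargin=1.5em}

\newtheorem{thmmain}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\let\leq\leqslant
\let\geq\geqslant
\let\setminus\smallsetminus
\DeclareMathOperator\Out{Out}
\DeclareMathOperator\In{In}
\def\calF{\mathcal{F}}
\def\calP{\mathcal{P}}

\title{Forests and dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Posets that exclude a fixed standard example can have dimension polynomial in their size, and so can posets that exclude a fixed forest.
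We prove that $n$-element posets excluding both have dimension $n^{o(1)}$, with no assumption on the height or on the cover graph.
This yields a dichotomy for all classes of posets defined by finitely many excluded subposets: the dimension is subpolynomial if the class omits a standard example and a forest, and it grows polynomially otherwise.
The result is an asymptotic analogue for dimension of the Gyárfás--Sumner conjecture, whose exact analogue is false.
\end{abstract}

\maketitle

\section{Introduction}

All posets in this paper are finite, and all subposets are induced.
The \emph{dimension} of a poset $P$, defined by Dushnik and Miller \cite{DM41}, is the least number of linear orders whose intersection is $P$.
The simplest reason for large dimension is a large \emph{standard example} $S_d$, the poset with elements $a_1,\ldots,a_d,b_1,\ldots,b_d$ whose only strict comparabilities are $a_i<b_j$ for $i\neq j$.
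It has dimension $d$, and it is to dimension what a clique is to chromatic number.
A central problem of the theory is to find out what else can make dimension large.

Most of the known answers concern cover graphs.
Among posets of bounded height, dimension is bounded when the cover graphs are planar \cite{ST14}, exclude a topological minor \cite{Wal17}, or come from a class with bounded expansion \cite{JMW18}.
It is $n^{o(1)}$, where $n$ is the number of elements, when they come from a nowhere dense class \cite{JMOW19}.
Walczak \cite{Wal17} pointed out that a bound on the height amounts to an excluded chain, and he asked which other excluded subposets can take its place.
A standard example can do so for cover graphs that have bounded tree-width \cite{JMPW24} or are planar \cite{BHM+25}.
It cannot do so for cover graphs that merely exclude a topological minor \cite{HST+19}.

We study what excluded subposets achieve on their own, when nothing is assumed about the cover graph.
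The posets with no $S_2$ are the interval orders, and their maximum dimension is asymptotically $\log\log n$ \cite{FHRT91}.
For $d\geq 3$, Biró, Hamburger, and Pór \cite{BHP15} showed that posets with no $S_d$ have dimension $o(n)$.
Hodor, Micek, and Trotter \cite{HMT26} recently improved this to $O(n^{\alpha})$ with $\alpha=\alpha(d)<1$, and polynomial growth does occur for every $d\geq 3$ \cite{BHK+20,HMT26}.
Thus an excluded standard example lowers the exponent but leaves it positive.

Call a poset a \emph{forest} if its comparability graph is a forest.
An excluded forest alone may have no effect on the exponent, as standard examples contain only very special forests.
Our main result is that the two exclusions together bring the exponent down to zero.

\begin{thmmain}
\label{thm:main}
For every forest\/ $Q$ and every\/ $d\geq 2$, there is\/ $c>0$ such that\/ $n$-element posets containing neither\/ $Q$ nor\/ $S_d$ have dimension at most\/ $2^{O((\log n)^{1-c})}$.
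\end{thmmain}

In other words, a hereditary class of posets in which dimension grows polynomially contains all standard examples or all forests.
For finitely many excluded subposets, this is the complete answer.

\begin{thmmain}
\label{thm:dichotomy}
Let\/ $\calF$ be a finite set of posets, and let\/ $f(n)$ be the maximum dimension of a poset with at most\/ $n$ elements that contains no member of\/ $\calF$.
If some member of\/ $\calF$ is a subposet of a standard example and some member of\/ $\calF$ is a forest, then\/ $f(n)\leq n^{o(1)}$.
Otherwise, there is\/ $\varepsilon>0$ such that\/ $f(n)\geq n^\varepsilon$ for all large\/ $n$.
\end{thmmain}

The corresponding statement for graphs is the conjecture of Gyárfás \cite{Gya75} and Sumner \cite{Sum81}: an excluded clique and an excluded induced forest bound the chromatic number.
Nguyen, Scott, and Seymour \cite{NSS24} proved a bound of the same shape as ours, and Bierbaumer and Bucić \cite{BB26} proved a polylogarithmic one.
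A proof of the conjecture by Hodor, Illingworth, Micek, and Steiner is reported in \cite{CL26}.
For dimension, no constant bound is possible, because $S_2$ is both a standard example and a forest.
The graph results also do not apply to dimension directly.
Dimension is the least number of acyclic sets that cover a certain digraph, and the exclusions in Theorem \ref{thm:main} allow large transitive tournaments in that digraph.
So we have to find an order on a large set of vertices, whereas for graphs it is enough to make such a set sparse.

Theorem \ref{thm:main} has consequences for bipartite graphs, viewed as posets of height at most $2$.
Those with no induced copy of a fixed forest and no induced $K_{d,d}$ minus a perfect matching have boxicity $n^{o(1)}$, since boxicity is at most the dimension \cite{ABC11}.
There are at most $2^{n^{1+o(1)}}$ of them on $n$ vertices, since each is determined by $n^{o(1)}$ linear orders.
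The closest earlier results on these graphs that we know of are a structure theorem of Atminas \cite{Atm17} for the case that the forest is a matching, and the existence of linear pure pairs, due to Scott, Seymour, and Spirkl \cite{SSS23}.

Two features of our proof come from earlier work.
The step that lowers $d$ (Lemma \ref{lem:link}) is also used in \cite{HMT26}, and rapidly separating scales are used in \cite{NSS24} to trade a small loss for a large gain.
The main new tool is Lemma \ref{lem:stars}, which uses an excluded tree to confine the arcs of a digraph to disjoint neighborhoods.
We apply it to the arcs that violate transitivity.

Theorem \ref{thm:main} complements the results on cover graphs and does not imply them.
We do not know whether its bound can be made polylogarithmic, or whether the two exclusions even bound the fractional dimension.
We also leave open the problem of describing the finite sets $\calF$ for which $f$ is bounded.

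\section{Preliminaries}

\subsection{Graph terminology and notation}

Logarithms denoted by $\log$ are to base $2$.
A \emph{bigraph} $G$ is a bipartite graph with two designated sides $A_G$ and $B_G$.
Its \emph{mirror image} is obtained by exchanging the sides.
A bigraph $H$ \emph{occurs} in $G$ if there is a map $\varphi$ sending $A_H$ to $A_G$ and $B_H$ to $B_G$ such that $u\in A_H$ and $v\in B_H$ are adjacent if and only if $\varphi(u)$ and $\varphi(v)$ are adjacent.
The map need not be injective.
If $H$ does not occur in $G$, then $G$ is \emph{$H$-free}.
A \emph{tree} will always be a bigraph with at least two vertices.
The \emph{co-matching} $M_d$ has sides $\{a_1,\ldots,a_d\}$ and $\{b_1,\ldots,b_d\}$, with $a_i$ adjacent to $b_j$ exactly when $i\neq j$.

A \emph{non-edge} of $G$ is a non-adjacent pair $(a,b)\in A_G\times B_G$.
For a non-edge $(a,b)$, let $G(a,b)$ be the bigraph induced on the neighbors of $b$ and the neighbors of $a$.
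An occurrence of $M_{d-1}$ in $G(a,b)$ extends by $a$ and $b$ to an occurrence of $M_d$ in $G$.
This proves the following.

\begin{lemma}
\label{lem:link}
If\/ $d\geq 2$ and\/ $G$ is\/ $M_d$-free, then\/ $G(a,b)$ is\/ $M_{d-1}$-free for every non-edge\/ $(a,b)$.
\end{lemma}

A \emph{system} in $G$ is a finite set $V$ in which every element $x$ is assigned a non-edge $(a_x,b_x)$ of $G$.
Different elements may be assigned the same non-edge.
We regard $V$ as a digraph, with an \emph{arc} $x\to y$ whenever $a_x$ is adjacent to $b_y$.
It has no loops.
Two elements form a \emph{digon} if $x\to y$ and $y\to x$.
The sets of out-neighbors and in-neighbors of $x$ in $V$ are denoted by $\Out(x)$ and $\In(x)$.
For $X\subseteq V$, we let $\mu(X)=|X|/|V|$, and we let $\alpha(X)$ be the maximum size of a subset of $X$ that induces an acyclic digraph.

To show that a bigraph $H$ occurs in $G$, it is enough to find elements $x_v\in V$, one for each vertex $v$ of $H$, such that for $u\in A_H$ and $v\in B_H$ we have $x_u\to x_v$ exactly when $uv$ is an edge of $H$.

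The next lemma is a standard consequence of bounded VC-dimension.

\begin{lemma}
\label{lem:balls}
Let\/ $V$ be a system of size\/ $N\geq 2$ in an\/ $M_d$-free bigraph, and let\/ $0<\eta\leq 1$.
Then\/ $V$ can be partitioned into at most\/ $(4\eta^{-1}\log N)^{2d}$ parts so that any\/ $x$ and\/ $x'$ in the same part satisfy\/ $\mu(\Out(x)\mathbin\triangle\Out(x'))\leq\eta$ and\/ $\mu(\In(x)\mathbin\triangle\In(x'))\leq\eta$.
\end{lemma}

\begin{proof}
Sample $s=\lceil 2\eta^{-1}\log N\rceil$ elements of $V$ independently and uniformly.
Since $N^2e^{-\eta s}<1$, some sample $S$ meets every symmetric difference as above whose measure exceeds $\eta$.
Classify the elements $x$ by the pair $(\Out(x)\cap S,\In(x)\cap S)$.
Neither the out-neighborhoods nor the in-neighborhoods shatter a set of size $d$, as that would give an occurrence of $M_d$.
The Sauer--Shelah lemma \cite{Sau72,She72} says that a family shattering no set of size $d$ has at most $\sum_{k<d}\binom{s}{k}\leq(s+1)^d$ traces on a set of size at most $s$.
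Finally, $s+1\leq 4\eta^{-1}\log N$.
\end{proof}

\subsection{Poset terminology and notation}

The \emph{split} of a poset $P$, which goes back to Kimble \cite{Kim73}, is the bigraph whose sides are two copies of $P$, with $a$ in the first copy adjacent to $b$ in the second when $a\leq_Pb$.
The ordered pairs of incomparable elements of $P$ are non-edges of the split, so they form a system.
Its directed cycles are the usual \emph{alternating cycles}, and we can state a well-known lemma as follows.

\begin{lemma}[Trotter, Moore \cite{TM77}]
\label{lem:TM}
If the system of incomparable pairs of\/ $P$ can be covered by\/ $k\geq 1$ acyclic sets, then\/ $\dim(P)\leq k$.
\end{lemma}

Excluded subposets carry over to the split.
The first part of the next lemma is from \cite{BHP15}.

\begin{lemma}
\label{lem:split}
If\/ $d\geq 3$ and\/ $P$ does not contain\/ $S_d$, then the split of\/ $P$ is\/ $M_d$-free.
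For every forest\/ $Q$, there is a tree\/ $T$ such that the split of every poset not containing\/ $Q$ is\/ $T$-free.
\end{lemma}

\begin{proof}
Suppose $a_1,\ldots,a_d,b_1,\ldots,b_d\in P$ satisfy $a_i\leq b_j$ exactly when $i\neq j$.
For $i\neq j$, either of $a_i\leq a_j$ and $b_j\leq b_i$ would give $a_i\leq b_i$.
For any $i$ and $j$, the relation $b_j\leq a_i$ would give $a_k\leq b_k$ for $k\notin\{i,j\}$.
Hence these elements form $S_d$.

A forest $Q$ has height at most $2$, so we can view it as a bigraph with $A_Q$ the set of minimal elements.
Attach a new leaf $v'$ to every vertex $v$ of $Q$.
Then add one more vertex adjacent to one element of $A_Q$ in each component.
This gives a tree $T$.
Suppose $\varphi$ is an occurrence of $T$ in the split of $P$.
For $u\in A_Q$ and $v\in B_Q$, we have $\varphi(u)\leq\varphi(v)$ exactly when $u<_Qv$, while $\varphi(v)\leq\varphi(u)$ would give the false relation $\varphi(v')\leq\varphi(u')$.
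For distinct $u,w\in A_Q$, the relation $\varphi(u)\leq\varphi(w)$ would give the false relation $\varphi(u)\leq\varphi(w')$.
The argument for $B_Q$ is symmetric.
So $\varphi$ embeds $Q$ in $P$.
\end{proof}

\subsection{Preliminary bounds on the dimension}

Fix a tree $T$.
Let $h_d(n)$ be the maximum of $|V|/\alpha(V)$ over all non-empty systems $V$ of size at most $n$ in bigraphs that are $T$-free and $M_d$-free.
An $M_1$-free bigraph has no non-edges, and we set $h_1(n)=1$.
The function $h_d$ does not change when $T$ is replaced by its mirror image.

\begin{lemma}
\label{lem:greedy}
If the split of an\/ $n$-element poset\/ $P$ is\/ $T$-free and\/ $M_d$-free, then\/ $\dim(P)\leq 2h_d(n^2)\ln n+1$.
\end{lemma}

\begin{proof}
There are at most $n^2$ incomparable pairs.
Repeatedly remove a largest acyclic set of them.
Each round removes at least a $1/h_d(n^2)$ fraction of what is left, so nothing is left after $\lfloor 2h_d(n^2)\ln n\rfloor+1$ rounds.
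Now apply Lemma \ref{lem:TM}.
\end{proof}

The lower bound in Theorem \ref{thm:dichotomy} follows from a familiar counting argument, used for instance in \cite{HMT26}.

\begin{proof}[Proof of Theorem \ref{thm:dichotomy} from Theorem \ref{thm:main}]
The first statement is immediate from Theorem \ref{thm:main}.
If no member of $\calF$ is a subposet of a standard example, then $f(n)\geq\lfloor n/2\rfloor$.
Suppose no member of $\calF$ is a forest.
Then there is $k$ such that the comparability graph of each member has a cycle of length at most $k$.
By the probabilistic construction of Erdős \cite{Erd59}, there is $\varepsilon>0$ such that for all large $n$ some bipartite graph on $n$ vertices has girth greater than $k$ and at least $n^{1+2\varepsilon}$ edges.
Its spanning subgraphs give at least $2^{n^{1+2\varepsilon}}$ posets of height at most $2$ on a common ground set, none containing a member of $\calF$.
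There are at most $(n!)^{f(n)}$ such posets, so $f(n)\geq n^{2\varepsilon}/\log n$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\label{sec:proof}

\subsection{Overview}

The proof is by induction on $d$, and the induction step is the following.

\begin{lemma}
\label{lem:main}
For every tree\/ $T$ and every\/ $d\geq 2$, there are constants\/ $m$ and\/ $C$ such that for all\/ $n\geq 2$ and\/ $0<\kappa\leq 1$,
\[
h_d(n)\leq n^\kappa\bigl(C\,h_{d-1}(n)\log n\bigr)^{(C/\kappa)^{m+2}}.
\]
\end{lemma}

We consider a smallest system with no acyclic set of the required size.
By minimality, no large subset of it splits into much smaller strong components.
By the induction hypothesis, it is nearly transitive: if $x\not\to z$, then few elements $y$ satisfy $x\to y\to z$.
Both facts are proved in subsection \ref{subsec:setup}.

It is tempting to sort a nearly transitive digraph by out-degree and cut it into intervals.
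This fails because of the \emph{long} arcs, those that violate transitivity many times.
They are rare, but every element may lie on some of them, and they can tie all the intervals into one strong component.

The excluded tree controls the long arcs in two ways.
First, it confines them to disjoint neighborhoods (subsection \ref{subsec:stars}).
Second, it lets us assume that for every long arc $x\to y$, almost all out-neighbors of $x$ are out-neighbors of $y$ (subsection \ref{subsec:skew}).
So if all members of a cell $X$ send long arcs to a center $y$, then $y$ can stand in for $X$.
When there are no arcs from $y$ back to $X$, the pairs $(a_y,b_x)$ with $x\in X$ are non-edges.
We apply the induction hypothesis to this \emph{new} system and obtain an order of the cells, which leads to small strong components.
When there are arcs from $y$ back to $X$, the induction hypothesis applies to $X$ itself and removes all digons on long arcs.
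A second round then gives a contradiction (subsection \ref{subsec:digons}).

\subsection{Star partitions}
\label{subsec:stars}

Let $V$ be a system.
A \emph{rectangle} is the set of all arcs from $W$ to $W'$, for some $W,W'\subseteq V$.
Let $\Gamma$ be a set of arcs.
A partition of a set $J\subseteq V$ into \emph{cells} is a \emph{$\Gamma$-star partition} if it is of one of three kinds:
\begin{itemize}
\item \emph{trivial}: every cell is a singleton;
\item \emph{inward}: every cell $X$ has a \emph{center} $y\in V$ such that $x\to y$ is an arc of $\Gamma$ for all $x\in X$;
\item \emph{outward}: every cell $X$ has a \emph{center} $y\in V$ such that $y\to x$ is an arc of $\Gamma$ for all $x\in X$.
\end{itemize}
The centers need not belong to $J$.
The restriction of a $\Gamma$-star partition to a subset of $J$ is again a $\Gamma$-star partition.

\begin{lemma}
\label{lem:stars}
Let\/ $T$ be a tree with\/ $t$ vertices, let\/ $L=(2t)^{t+1}$, and let\/ $V$ be a system of size\/ $N$ in a\/ $T$-free bigraph.
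Let\/ $q_1,\ldots,q_L$ satisfy\/ $q_1\geq 4^{t+2}(\log N+2)$ and\/ $q_{\ell+1}\geq q_\ell^3$.
Let\/ $\Gamma_1\subseteq\cdots\subseteq\Gamma_L$ be sets of arcs such that\/ $\Gamma_\ell$ is a union of at most\/ $q_\ell$ rectangles.
Let\/ $U\subseteq V$ satisfy\/ $\mu(U)\geq 1/q_1$.
Then there are\/ $\ell<L$, a set\/ $J\subseteq U$ with\/ $\mu(J)\geq q_\ell^{-3}$, and a\/ $\Gamma_\ell$-star partition of\/ $J$ with centers in\/ $U$ such that no arc of\/ $\Gamma_{\ell+1}$ joins two different cells.
\end{lemma}

The proof does not depend on the rest of this section and is given in Section \ref{sec:stars}.

\subsection{A minimal counterexample}
\label{subsec:setup}

We begin the proof of Lemma \ref{lem:main}, which ends in subsection \ref{subsec:digons}.
Let $t$ be the number of vertices of $T$, and set
\begin{gather*}
L=(2t)^{t+1},\qquad g=L+2,\qquad\gamma_0=2g+9,\qquad\gamma_1=L(\gamma_0+2)+1,\\
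\gamma_2=L(\gamma_1+2)+1,\qquad m=(t+1)(\gamma_2+2)+g,\qquad C=100^td^2.
\end{gather*}
Given $n$ and $\kappa$, write $h=h_{d-1}(n)$ and define the scales
\[
K_0=Ch\log n,\qquad K_{i+1}=K_i^{C/\kappa}.
\]
Most of our estimates follow from one rule, which we use without comment: a product of fewer than $C$ positive factors, each at most $K_i$, is less than $K_i^C=K_{i+1}^\kappa\leq K_{i+1}$.

It is enough to prove that every system of size $N\leq n$ in a $T$-free and $M_d$-free bigraph has an acyclic set of size at least $N^{1-\kappa}/K_{m+2}$.
Suppose not.
Let $V$ be a counterexample of the smallest size $N$, and let $G$ be its bigraph.
Passing to the mirror images of $G$ and $T$ reverses all arcs of $V$ and preserves these assumptions.
This is what we mean by \emph{symmetry} below.

A set $X\subseteq V$ is \emph{$i$-large} if $\mu(X)\geq 1/K_i$.
For $x,y\in V$, define
\[
\delta(x,y)=\mu\bigl(\Out(y)\setminus\Out(x)\bigr)+\mu\bigl(\In(x)\setminus\In(y)\bigr).
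\]
We have $\delta(x,z)\leq\delta(x,y)+\delta(y,z)$.
An arc $x\to y$ is \emph{$i$-long} if $\delta(x,y)\geq 1/K_i$.
It is \emph{$i$-skew} if both $\delta(x,y)\geq 1/K_i$ and $\delta(y,x)\geq 1/K_i$.
Each of the properties $i$-large, $i$-long and $i$-skew is preserved when $i$ increases, and each is preserved by symmetry.

\begin{lemma}
\label{lem:basic}
The system\/ $V$ has the following properties:
\begin{enumerate}
\item\label{item:size} $N>K_{m+2}$,
\item\label{item:strong} the digraph induced on any\/ $i$-large set has an\/ $(i+1)$-large strong component,
\item\label{item:few} at most\/ $N^2/K_{m+1}$ arcs are\/ $m$-long.
\end{enumerate}
\end{lemma}

\begin{proof}
Property \ref{item:size} follows from $1\leq\alpha(V)<N^{1-\kappa}/K_{m+2}$.

For \ref{item:strong}, let $X$ be $i$-large, and suppose its strong components $X_1,\ldots,X_r$ all have size less than $N/K_{i+1}$.
By the minimality of $N$,
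\[
\alpha(V)\geq\sum_k\alpha(X_k)\geq\sum_k\frac{|X_k|^{1-\kappa}}{K_{m+2}}\geq\frac{|X|}{K_{m+2}}\Bigl(\frac{K_{i+1}}{N}\Bigr)^{\kappa}\geq\frac{N^{1-\kappa}}{K_{m+2}},
\]
which is a contradiction.

For \ref{item:few}, let $x\not\to z$, where possibly $x=z$.
The elements $y$ with $x\to y\to z$ form a system in $G(a_x,b_z)$.
By Lemma \ref{lem:link}, there are at most $h\alpha(V)\leq hN/K_{m+2}$ of them.
So there are at most $hN^3/K_{m+2}$ triples with $x\to y\to z$ and $x\not\to z$.
The sum of $N\delta(x,y)$ over all arcs $x\to y$ counts each such triple twice.
Hence the number of $m$-long arcs is at most $2hK_mN^2/K_{m+2}\leq N^2/K_{m+1}$.
\end{proof}

For every $i$, apply Lemma \ref{lem:balls} with $\eta=1/(8K_i)$, and call the resulting parts \emph{$i$-balls}.
There are at most $K_i^{4d}$ of them, and $\delta(x,x')\leq 1/(4K_i)$ whenever $x$ and $x'$ lie in the same $i$-ball.
The balls allow us to apply Lemma \ref{lem:stars} to long arcs.

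Define a \emph{$(j,\gamma)$-partition in $U$} to be a $\Gamma$-star partition of a $j$-large subset of $U$, with centers in $U$, where $\Gamma$ is the set of $j$-long arcs, such that no $(j+\gamma)$-long arc joins two different cells.

\begin{corollary}
\label{cor:stars}
If\/ $U$ is\/ $i$-large and\/ $\gamma\geq 1$, then there is a\/ $(j,\gamma)$-partition in\/ $U$ for some\/ $j\geq i$ with\/ $j+\gamma\leq i+L(\gamma+2)$.
\end{corollary}

\begin{proof}
For $1\leq\ell\leq L$, let $k_\ell=i+(\ell-1)(\gamma+2)$ and $q_\ell=K_{k_\ell+1}$.
Let $\Gamma_\ell$ be the union of those rectangles between two $k_\ell$-balls that contain a $k_\ell$-long arc.
There are at most $K_{k_\ell}^{8d}\leq q_\ell$ such rectangles.
The set $\Gamma_\ell$ contains all $k_\ell$-long arcs.
By the triangle inequality, every arc $x\to y$ of $\Gamma_\ell$ has $\delta(x,y)\geq 1/(2K_{k_\ell})$, so it is $(k_\ell+1)$-long.
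In particular, $\Gamma_\ell\subseteq\Gamma_{\ell+1}$.
Let $\ell<L$ be given by Lemma \ref{lem:stars}, and take $j=k_\ell+2$.
Then $q_\ell^3\leq K_j$ and $j+\gamma=k_{\ell+1}$, so the partition given by the lemma is as required.
\end{proof}

\subsection{Density}

A first application of Lemma \ref{lem:stars} shows that large sets cannot be sparse.

\begin{lemma}
\label{lem:dense}
Let\/ $i+g\leq m$, and let\/ $X$ be\/ $i$-large.
Then some element of\/ $X$ has more than\/ $N/K_{i+g}$ out-neighbors in\/ $X$, and some element of\/ $X$ has more than\/ $N/K_{i+g}$ in-neighbors in\/ $X$.
\end{lemma}

\begin{proof}
By symmetry, it is enough to prove the first statement.
Suppose it fails.
Then at least half of the elements of $X$ have at most $2N/K_{i+g}$ in-neighbors in $X$.
They form an $(i+1)$-large set $U$.
Apply Lemma \ref{lem:stars} to $U$ with $q_\ell=K_{i+\ell}$ and with every $\Gamma_\ell$ equal to the set of all arcs.
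We obtain an $(i+L)$-large set partitioned into cells with no arcs between them.
Every cell is a singleton or lies in the in-neighborhood or out-neighborhood of an element of $U$.
So it has size at most $\max\{1,2N/K_{i+L+2}\}<N/K_{i+L+1}$.
This contradicts Lemma \ref{lem:basic}~\ref{item:strong}.
\end{proof}

The next lemma describes the configuration that we will aim for.
Its proof uses density to turn an order with few backward arcs into an order with none.

\begin{lemma}
\label{lem:order}
Let\/ $i+g+5\leq j\leq m$.
There is no\/ $i$-large set\/ $J$ with a linearly ordered partition into cells such that
\begin{enumerate}
\item\label{item:order1} no cell is\/ $(i+3)$-large,
\item\label{item:order2} no\/ $j$-long arc joins two different cells,
\item\label{item:order3} every\/ $x\in J$ has at most\/ $N/K_j$ out-neighbors in cells that precede its own.
\end{enumerate}
\end{lemma}

\begin{proof}
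Suppose there is one.
By \ref{item:order1}, we can merge consecutive cells into at most $K_{i+3}+1$ \emph{slabs}, each of measure less than $2/K_{i+3}$.
Call an element \emph{poor} if it has at most $N/K_{i+4+g}$ out-neighbors in its own slab.
By Lemma \ref{lem:dense}, the set of poor elements of a slab is not $(i+4)$-large.
So the poor elements have total measure less than $(K_{i+3}+1)/K_{i+4}\leq 1/(2K_i)$, and the other elements form an $(i+1)$-large set $J'$.

Suppose $x\to x'$, where $x,x'\in J'$ and the slab of $x'$ precedes the slab of $x$.
By \ref{item:order2}, fewer than $N/K_j$ out-neighbors of $x'$ lie outside $\Out(x)$.
Hence $x$ has more than $N/K_{i+4+g}-N/K_j\geq N/K_j$ out-neighbors in the slab of $x'$, contrary to \ref{item:order3}.
So there is no such arc, and every strong component of $J'$ lies in one slab.
No slab is $(i+2)$-large, which contradicts Lemma \ref{lem:basic}~\ref{item:strong}.
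\end{proof}

\subsection{Skew arcs}
\label{subsec:skew}

This is the second place where the excluded tree is used.

\begin{lemma}
\label{lem:skew}
For some\/ $i_0\leq t(\gamma_2+2)$, there is an\/ $i_0$-large set that spans no\/ $(i_0+\gamma_2)$-skew arc.
\end{lemma}

\begin{proof}
Suppose not.
We will show that $T$ occurs in $G$.
Root $T$ at a vertex $r\in B_T$, and let $p(v)$ denote the parent of a vertex $v\neq r$.
We first construct a number $k\leq(t-1)(\gamma_2+2)$, a $k$-large set $\Omega$, and injections $f_v\colon\Omega\to V$ for $v\in B_T$ such that
\begin{enumerate}[label={\upshape(\alph*)}]
\item\label{item:skew-a} $f_{p(p(v))}(\omega)\to f_v(\omega)$ for all $\omega\in\Omega$ and $v\neq r$,
\item\label{item:skew-b} $\delta(f_v(\omega),f_w(\omega'))\geq 1/K_k$ for all $\omega,\omega'\in\Omega$ and $v\neq w$.
\end{enumerate}
Start with $k=0$, $\Omega=V$, and $f_r$ the identity.
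Add the other vertices $v$ of $B_T$ one at a time, each after its grandparent $w=p(p(v))$, as follows.

Let $j=k+1+\gamma_2$.
Every subset of $f_w(\Omega)$ with at least $|\Omega|/2$ elements is $(k+1)$-large, so it spans a $j$-skew arc.
Hence $f_w(\Omega)$ spans at least $|\Omega|/4$ vertex-disjoint $j$-skew arcs.
At least a $K_j^{-8d}$ fraction of them go from one $j$-ball $W$ to one $j$-ball $W'$, and we keep only these.
For all $x\in W$ and $y\in W'$, both $\delta(x,y)$ and $\delta(y,x)$ are at least $1/(2K_j)$.
Shrink $\Omega$ to the set of those $\omega$ for which $f_w(\omega)$ is the tail of a kept arc, and let $f_v(\omega)$ be the head of that arc.
Replace $k$ by $j+1=k+\gamma_2+2$.
The new set $\Omega$ is $k$-large, and \ref{item:skew-a} holds.
We have just checked \ref{item:skew-b} for $v$ and $w$.
For $v$ and any other vertex it is inherited, because the image of $f_v$ lies in the old image of $f_w$.
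This completes the construction.

Let $\rho=1/K_{k+1+g}$, and note that $k+1+g\leq m$.
Let $\Omega_0=\Omega$.
Let $\Omega_{s+1}$ consist of those $\omega\in\Omega_s$ such that for every $v\in B_T$, the element $f_v(\omega)$ has more than $\rho N$ in-neighbors in $f_v(\Omega_s)$.
By Lemma \ref{lem:dense}, for fixed $s$ and $v$, fewer than $N/K_{k+1}$ elements of $\Omega_s$ fail this condition.
Therefore $|\Omega_t|\geq|\Omega|-t^2N/K_{k+1}\geq|\Omega|/2$.

Treat $p(r)$ as an additional symbol, and choose $\omega_u\in\Omega$ independently and uniformly for all $u\in A_T\cup\{p(r)\}$.
Define
\[
x_u=f_{p(u)}(\omega_u)\quad\text{for }u\in A_T,\qquad x_v=f_v(\omega_{p(v)})\quad\text{for }v\in B_T.
\]
Let $u\in A_T$ and $v\in B_T$.
There are three cases.
\begin{itemize}
\item If $v$ is a child of $u$, then $x_u\to x_v$ by \ref{item:skew-a}.
\item Let $v$ be the parent of $u$.
Given any value of $\omega_{p(v)}$ in $\Omega_{s+1}$, the probability that $\omega_u\in\Omega_s$ and $x_u\to x_v$ exceeds $\rho$.
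We have $\omega_{p(r)}\in\Omega_t$ with probability at least $1/2$.
Exposing the other choices from the root downwards, we see that with probability at least $\rho^t/2$ we have $x_u\to x_{p(u)}$ for all $u\in A_T$.
\item If $u$ and $v$ are not adjacent, then $x_u$ and $x_v$ are independent uniform elements of $f_{p(u)}(\Omega)$ and $f_v(\Omega)$, where $p(u)\neq v$.
By \ref{item:skew-b}, an arc $x_u\to x_v$ would be $m$-long.
By Lemma \ref{lem:basic}~\ref{item:few}, it is present with probability at most $K_k^2/K_{m+1}$.
\end{itemize}
Since $t^2K_k^2/K_{m+1}<\rho^t/2$, some choice gives an occurrence of $T$ in $G$, a contradiction.
\end{proof}

Fix $i_0$ as in Lemma \ref{lem:skew}.
By the choice of $m$, we have $i_0+\gamma_2+g+2\leq m$.
We now discard a few atypical elements.

\begin{lemma}
\label{lem:clean}
There is an\/ $(i_0+1)$-large set\/ $R$ with the following properties:
\begin{enumerate}
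\item\label{item:clean1} $R$ spans no\/ $(i_0+\gamma_2)$-skew arc,
\item\label{item:clean2} every element of\/ $R$ is incident with fewer than\/ $N/K_m$ arcs that are\/ $m$-long,
\item\label{item:clean3} if\/ $i_0<j\leq i_0+\gamma_2$ and\/ $x\to y$ is a\/ $j$-long arc with\/ $x,y\in R$, then at least\/ $N^2/K_{j+g+3}$ pairs\/ $(u,v)\in V^2$ satisfy\/ $u\to x$, $y\to v$, and\/ $u\not\to v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with the set from Lemma \ref{lem:skew}.
Remove the elements violating \ref{item:clean2}.
By Lemma \ref{lem:basic}~\ref{item:few}, their measure is at most $2K_m/K_{m+1}\leq 1/K_m$.
Then, for every $j$ with $i_0<j\leq i_0+\gamma_2$, remove the elements that have at most $N/K_{j+2+g}$ out-neighbors or at most $N/K_{j+2+g}$ in-neighbors in their own $j$-ball.
By Lemma \ref{lem:dense}, their measure is at most $2K_j^{4d}/K_{j+2}\leq 1/K_{j+1}$.
In total we remove measure at most $3/K_{i_0+2}\leq 1/(2K_{i_0})$, so the remaining set $R$ is $(i_0+1)$-large.

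It remains to check \ref{item:clean3}.
One of the two terms of $\delta(x,y)$ is at least $1/(2K_j)$.
By symmetry, assume $\mu(\Out(y)\setminus\Out(x))\geq 1/(2K_j)$.
Let $u$ be any of the more than $N/K_{j+2+g}$ in-neighbors of $x$ in the $j$-ball of $x$.
Then $\mu(\Out(u)\setminus\Out(x))\leq 1/(4K_j)$, so there are at least $N/(4K_j)$ choices of $v\in\Out(y)\setminus\Out(u)$.
\end{proof}

\subsection{Digons}
\label{subsec:digons}

We show that a star partition in $R$ can only exist because of digons.

\begin{lemma}
\label{lem:digons}
Let\/ $j>i_0$, $\gamma\geq\gamma_0$, and\/ $j+\gamma\leq i_0+\gamma_2$.
Consider a\/ $(j,\gamma)$-partition in\/ $R$, and let\/ $J$ be the union of its cells.
Then the partition is not trivial, and at least half of the elements of\/ $J$ form a digon with the center of their cell.
\end{lemma}

\begin{proof}
Let $\eta=1/K_{j+\gamma}$.
In each of the two cases to be ruled out, we obtain a contradiction with Lemma \ref{lem:order}.

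\emph{Case 1.} The partition is trivial.
Order $J$ by non-increasing $|\Out(x)|$.
Fix $x\in J$, and let $Z$ be the set of its out-neighbors in $J$ that precede it.
For $z\in Z$, the arc $x\to z$ is not $(j+\gamma)$-long and $|\Out(z)|\geq|\Out(x)|$, so
\[
|Z\setminus\Out(z)|\leq|\Out(x)\setminus\Out(z)|\leq|\Out(z)\setminus\Out(x)|<\eta N.
\]
Suppose $|Z|\geq d^2\eta N$, and choose $z_1,\ldots,z_d\in Z$ independently and uniformly.
With positive probability, $z_k\to z_\ell$ for all $k\neq\ell$.
As there are no loops, this gives an occurrence of $M_d$ in $G$.
Hence $|Z|<d^2\eta N\leq N/K_{j+\gamma-1}$.
Singletons are not $(j+3)$-large, by Lemma \ref{lem:basic}~\ref{item:size}.
This contradicts Lemma \ref{lem:order} with parameters $j$ and $j+\gamma-1$.

\emph{Case 2.} The partition is inward or outward, and more than half of the elements of $J$ form no digon with their center.
By symmetry, assume it is inward.
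Let $y(x)$ denote the center of the cell of $x$.
Thus $x\to y(x)$ is a $j$-long arc for every $x\in J$, and $y(x)\not\to x$ for more than half of them.
By Lemma \ref{lem:clean}~\ref{item:clean3} and averaging, there are $u,v\in V$ with $u\not\to v$ such that the set
\[
J_1=\{x\in J\colon y(x)\not\to x,\ u\to x,\ y(x)\to v\}
\]
has measure at least $1/(2K_jK_{j+g+3})$.

Define a new system on $J_1$ by assigning to $x$ the pair $(a_{y(x)},b_x)$.
By the definition of $J_1$, this pair is a non-edge of $G(a_u,b_v)$.
By Lemma \ref{lem:link}, the new system has an acyclic set $J_2$ with $|J_2|\geq|J_1|/h$.
So $J_2$ is $(j+g+4)$-large, and it has a linear order in which $x$ precedes $x'$ whenever $y(x)\to x'$ in $V$.
Restrict the partition to $J_2$, and order its cells by their last elements.

Let $X$ be one of these cells and $y$ be its center.
If $y\to x'$ and $x'\in J_2$, then $x'$ comes after all elements of $X$, so it lies in a later cell.
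Thus $\Out(y)$ is disjoint from the cells that precede $X$.
Now let $x\in X$.
The arc $x\to y$ is $(j+\gamma)$-long, and by Lemma \ref{lem:clean}~\ref{item:clean1} it is not $(j+\gamma)$-skew.
Therefore
\[
\mu\bigl(\Out(x)\setminus\Out(y)\bigr)\leq\delta(y,x)<\eta,
\]
and $x$ has fewer than $N/K_{j+\gamma}$ out-neighbors in the cells that precede $X$.
By Lemma \ref{lem:clean}~\ref{item:clean2} applied to $y$, we also have $|X|<N/K_m$.
This contradicts Lemma \ref{lem:order} with parameters $j+g+4$ and $j+\gamma$, which applies because $\gamma\geq 2g+9$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:main}]
By Corollary \ref{cor:stars}, there is a $(j_1,\gamma_1)$-partition in $R$ with $j_1>i_0$ and
\[
j_1+\gamma_1\leq i_0+1+L(\gamma_1+2)=i_0+\gamma_2.
\]
In each cell, keep only the elements that form a digon with the center $y$ of that cell.
By Lemma \ref{lem:digons}, we keep at least half of all the elements.
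Those kept in one cell form a system in $G(a_y,b_y)$.
By Lemma \ref{lem:link}, at least a $1/h$ fraction of them form an acyclic set.
Let $U$ be the union of these acyclic sets over all cells.
Then $U$ is $(j_1+1)$-large.
Every $(j_1+\gamma_1)$-long arc with both ends in $U$ lies within one cell, so its ends do not form a digon.

By Corollary \ref{cor:stars} again, there is a $(j_2,\gamma_0)$-partition in $U$ with $j_2>j_1$ and
\[
j_2+\gamma_0\leq j_1+1+L(\gamma_0+2)=j_1+\gamma_1.
\]
By Lemma \ref{lem:digons}, some element forms a digon with its center.
Both lie in $U$, and they are joined by a $j_2$-long arc, which is also $(j_1+\gamma_1)$-long.
This contradiction shows that the counterexample $V$ does not exist.
\end{proof}

\subsection{Summary}

Fix a tree $T$.
We show by induction on $d$ that $\log h_d(n)=O((\log n)^{1-c_d})$ for some $c_d\in(0,\frac12]$.
For $d=1$, take $c_1=\frac12$.
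For $d\geq 2$, let $m$ and $C$ be given by Lemma \ref{lem:main}, let $c_d=c_{d-1}/(m+3)$, and let $\kappa=(\log n)^{-c_d}$.
Then
\[
\log h_d(n)\leq(\log n)^{1-c_d}+O\bigl((\log n)^{(m+2)c_d}\cdot(\log n)^{1-c_{d-1}}\bigr)=O\bigl((\log n)^{1-c_d}\bigr).
\]

Now let $Q$ and $d$ be as in Theorem \ref{thm:main}.
Since $S_3$ contains $S_2$, we may assume $d\geq 3$.
Let $T$ be the tree given for $Q$ by Lemma \ref{lem:split}.
If an $n$-element poset $P$ contains neither $Q$ nor $S_d$, then its split is $T$-free and $M_d$-free.
By Lemma \ref{lem:greedy},
\[
\dim(P)\leq 2h_d(n^2)\ln n+1\leq 2^{O((\log n)^{1-c_d})}.
\]
This proves Theorem \ref{thm:main}, subject to Lemma \ref{lem:stars}.

\section{Proof of Lemma \ref{lem:stars}}
\label{sec:stars}

Throughout this section, we use the notation and the assumptions of Lemma \ref{lem:stars}.
A set $J\subseteq U$ has \emph{rank $i$} if $\mu(J)\geq q_i^{-3}$.
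In particular, $U$ has rank $1$.
A list $\calP$ of partitions \emph{captures} $\Gamma$ on $J$ if every arc of $\Gamma$ with both ends in $J$ has both ends in one cell of some member of $\calP$.
A partition \emph{separates} two sets if none of its cells meets both.
Partitions are restricted to subsets without comment.

We try to build $T$ from the leaves to the root, by repeatedly covering a large set with neighborhoods.
Such sequences of covers are common in the study of $\chi$-boundedness; see \cite{SS20}.
Here each cover is made disjoint by the standard trick of sampling at a random rate \cite{VV86}.

\begin{lemma}
\label{lem:step}
Let\/ $J$ have rank\/ $i$, let\/ $i<k\leq L$, and let\/ $\calP$ be a list of at most\/ $t$ partitions of\/ $J$.
Suppose\/ $\calP$ does not capture\/ $\Gamma_k$ on any subset of\/ $J$ of rank\/ $i+1$.
Then there are\/ $Y,J'\subseteq J$, with\/ $J'$ of rank\/ $k$, such that
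\begin{enumerate}
\item\label{item:step1} every element of\/ $J'$ has exactly one out-neighbor in\/ $Y$,
\item\label{item:step2} all arcs from\/ $J'$ to\/ $Y$ belong to\/ $\Gamma_k$,
\item\label{item:step3} every member of\/ $\calP$ separates\/ $Y$ from\/ $J'$.
\end{enumerate}
The same holds with in-neighbors in\/ \ref{item:step1} and arcs from\/ $Y$ to\/ $J'$ in\/ \ref{item:step2}.
\end{lemma}

\begin{proof}
We prove the first version; the second is obtained by reversing the arcs.
Call an arc of $\Gamma_k$ within $J$ \emph{free} if its ends lie in different cells of every member of $\calP$.
The elements of $J$ that are not tails of free arcs form a set on which $\calP$ captures $\Gamma_k$.
Every subset of $J$ with at least $|J|/2$ elements has rank $i+1$.
So at least half of the elements $x\in J$ are tails of free arcs, and we fix one free arc $x\to y(x)$ for each.

Color every cell of every member of $\calP$ red or blue, independently and uniformly.
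With probability at least $4^{-t}$, all cells containing $x$ are red and all cells containing $y(x)$ are blue.
Fix a coloring in which this happens for at least $4^{-t}|J|/2$ elements $x$.
At least a $1/q_k$ fraction of the corresponding arcs lie in one of the rectangles that make up $\Gamma_k$.
Let $X$ be the set of their tails and $Z$ be the set of their heads.
Then all arcs from $X$ to $Z$ belong to $\Gamma_k$, and every member of $\calP$ separates $X$ from $Z$.

Choose $s\in\{0,\ldots,\lceil\log N\rceil\}$ uniformly, and form $Y$ by taking each element of $Z$ independently with probability $2^{-s}$.
Let $x\in X$ have $D\geq 1$ out-neighbors in $Z$.
If $s=\lceil\log D\rceil$, then exactly one of them lies in $Y$ with probability $D2^{-s}(1-2^{-s})^{D-1}\geq 1/(2e)$.
So for some choice of $Y$, the set $J'$ of the elements of $X$ with exactly one out-neighbor in $Y$ satisfies
\[
\mu(J')\geq\frac{\mu(J)}{2\cdot 4^t\cdot q_k\cdot 2e(\log N+2)}\geq\frac{1}{q_i^3q_kq_1}\geq q_k^{-3}.\qedhere
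\]
\end{proof}

Number the vertices of $T$ as $v_1,\ldots,v_t$ so that, with $v_t$ as the root, every other vertex precedes its parent.
For $\ell<t$, say that $x$ \emph{$\ell$-sees} $y$ if $v_\ell\in B_T$ and $x\to y$, or if $v_\ell\in A_T$ and $y\to x$.
A \emph{tower} consists of non-empty sets $J_0\supseteq J_1\supseteq\cdots\supseteq J_{t-1}$ and sets $Y_\ell\subseteq J_{\ell-1}$ for $1\leq\ell<t$ such that every element of $J_\ell$ $\ell$-sees some element of $Y_\ell$.
A tower is \emph{clean} if the following holds whenever $\ell<k<t$ and $v_\ell$ and $v_k$ lie on opposite sides of $T$:
\begin{equation}
\label{eq:clean}
\text{no element of $Y_\ell$ is $\ell$-seen both by an element of $Y_k$ and by an element of $J_k$.}
\end{equation}

\begin{lemma}
\label{lem:tower}
There is no clean tower.
\end{lemma}

\begin{proof}
Suppose there is one, and let $Y_t=J_{t-1}$.
Note that $Y_{k'}\subseteq J_k$ whenever $k<k'$.
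Choose any $x_t\in Y_t$.
For $\ell=t-1,\ldots,1$, let $v_p$ be the parent of $v_\ell$, and choose $x_\ell\in Y_\ell$ that is $\ell$-seen by $x_p$.
This is possible because $x_p\in J_\ell$.

Let $v_k$ be a vertex on the side opposite to $v_\ell$, with $k>\ell$ and $k\neq p$.
If $x_k$ $\ell$-sees $x_\ell$, then \eqref{eq:clean} fails for $\ell$ and $\min\{k,p\}$.
So the elements $x_1,\ldots,x_t$ give an occurrence of $T$, which is a contradiction.
\end{proof}

We build towers twice.
The first construction shows that several star partitions are as good as one.

\begin{lemma}
\label{lem:reduce}
Let\/ $1\leq r\leq t$ and\/ $i+(2t)^r\leq L$.
Let\/ $J$ have rank\/ $i$, and let\/ $\calP$ be a list of at most\/ $r$ partitions of\/ $J$, each a\/ $\Gamma_i$-star partition with centers in\/ $U$.
If\/ $\calP$ captures\/ $\Gamma_{i+(2t)^r}$ on\/ $J$, then the conclusion of Lemma \ref{lem:stars} holds.
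\end{lemma}

\begin{proof}
We use induction on $r$.
If $\calP$ has one member, then that partition satisfies the conclusion with $\ell=i$.
If $\calP$ is empty, then the trivial partition does.
So assume that $\calP$ has at least two members, and let $P_A$ and $P_B$ be the first two.

Let $k_\ell=i+\ell((2t)^{r-1}+1)$ for $0\leq\ell<t$, so that $k_\ell\leq i+(2t)^r$.
Starting from $J_0=J$, we build a tower in which $J_\ell$ has rank $k_\ell$.
At step $\ell$, let $\calP_\ell$ be obtained from $\calP$ by omitting $P_A$ if $v_\ell\in A_T$, and by omitting $P_B$ if $v_\ell\in B_T$.
If $\calP_\ell$ captures $\Gamma_{k_\ell}$ on a subset of $J_{\ell-1}$ of rank $k_{\ell-1}+1$, then we are done by induction, as $k_\ell=(k_{\ell-1}+1)+(2t)^{r-1}$.
Otherwise, apply Lemma \ref{lem:step} to $J_{\ell-1}$, $\calP_\ell$ and $\Gamma_{k_\ell}$, in the version that matches $\ell$-seeing, to obtain $Y_\ell$ and $J_\ell$.

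Suppose all $t-1$ steps are carried out.
We check \eqref{eq:clean} for $v_\ell\in A_T$ and $v_k\in B_T$; the other case is the same with $A$ and $B$ exchanged.
Let $x\in J_\ell$ $\ell$-see $y\in Y_\ell$.
The corresponding arc belongs to $\Gamma_{k_\ell}$, so its ends share a cell of some member of $\calP$.
All members of $\calP_\ell$ separate $Y_\ell$ from $J_\ell$, so $x$ lies in the cell of $P_A$ that contains $y$.
But $P_A$ belongs to $\calP_k$, so this cell does not meet both $Y_k$ and $J_k$.
As $Y_k,J_k\subseteq J_\ell$, this proves \eqref{eq:clean}.
Hence the tower is clean, contrary to Lemma \ref{lem:tower}.
\end{proof}

The second construction produces the list of partitions.

\begin{proof}[Proof of Lemma \ref{lem:stars}]
Let $k_\ell=1+\ell((2t)^t+1)$ for $0\leq\ell<t$, so that $k_\ell\leq L$.
Starting from $J_0=U$, we build a tower in which $J_\ell$ has rank $k_\ell$, together with a $\Gamma_{k_\ell}$-star partition $P_\ell$ of $J_\ell$ for each $\ell\geq 1$.

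At step $\ell$, let $\calP=(P_1,\ldots,P_{\ell-1})$.
If $\calP$ captures $\Gamma_{k_\ell}$ on a subset of $J_{\ell-1}$ of rank $k_{\ell-1}+1$, then we are done by Lemma \ref{lem:reduce} with $r=t$.
Otherwise, apply Lemma \ref{lem:step} to $J_{\ell-1}$, $\calP$ and $\Gamma_{k_\ell}$, in the version that matches $\ell$-seeing, to obtain $Y_\ell$ and $J_\ell$.
Every element of $J_\ell$ $\ell$-sees exactly one element of $Y_\ell$.
Let $P_\ell$ be the partition of $J_\ell$ according to that element.
It is a $\Gamma_{k_\ell}$-star partition with centers in $U$.

Suppose all $t-1$ steps are carried out, and let $\ell<k<t$.
The elements of $J_\ell$ that $\ell$-see a given element of $Y_\ell$ lie in one cell of $P_\ell$, and $P_\ell$ separates $Y_k$ from $J_k$.
So the tower is clean, contrary to Lemma \ref{lem:tower}.
\end{proof}

\end{document}
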